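\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title{The Capacity of Multicast Streaming over\\ Burst Erasure Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source stream is encoded causally and broadcast to $K$ receivers. Receiver $j$ loses a burst of up to $B_j$ packets and must deliver every source packet within $T_j$ time slots. We determine the capacity for every $K$ and all parameters. It equals $1/(1+v)$, where $v$ is the value of an explicit linear program with $O(\max_j T_j^2)$ variables. The converse applies to nonlinear and time-varying codes, and the capacity is attained by a binary, systematic, time-invariant convolutional code.

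For two receivers we obtain a closed form in the region left open by Badr, Lui and Khisti. Their upper bound turns out to be loose throughout the interior of that region. For arbitrary $K$ we obtain closed forms for three families of parameters, one of which consists of all systems with capacity at least $1/2$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} packet that reaches a real-time application after its playback time is as good as lost. A code for such an application must therefore be judged by how soon it repairs an erasure. Martinian, Sundberg and Trott~\cite{MS,MT} showed that a burst of $B$ erased packets can be repaired with delay $T\ge B$ at rate $T/(T+B)$, and at no higher rate.

A code designed for a single pair $(B,T)$ may make the receiver wait $T$ slots even after a short burst. It is natural to ask for one code that repairs short bursts quickly and long bursts more slowly. Equivalently, one stream is multicast to several receivers with different burst lengths and deadlines. Khisti and Singh~\cite{KS} studied this problem for two receivers. Badr, Khisti and Martinian~\cite{DESCo} found when the second receiver can be served at no cost in rate. The closest work to ours is that of Badr, Lui and Khisti~\cite{BLK,BLKj}, who determined the two-receiver capacity outside a set of low-delay parameters that they call region~(f). Related capacity results concern channels with both burst and isolated erasures~\cite{Fong,KK}, multiplexed streams~\cite{Mux}, and fast repair of a single erasure~\cite{RVK}. We know of no later work that settles region~(f) or determines the capacity for more than two receivers.

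This paper does both. We associate a finite zero-sum game with the parameters. Every code yields a strategy in this game through its conditional mutual informations. Conversely, every rational strategy can be turned into a binary convolutional code. The capacity is thus determined by the value of the game, and closed forms follow by exhibiting strategies for the two players.

The converse continues the conditional entropy approach of~\cite{BLK}, but uses no periodic erasure channel. The elementary step of the construction is adapted from order basis algorithms for matrix Pad\'e approximation~\cite{BL}, and its analysis uses the predictable degree property~\cite{Forney}. The idea of building a polynomial basis whose degrees follow prescribed trajectories comes from the parametric geometry of numbers, in particular from Roy and Waldschmidt~\cite{RW}. All the facts that we need about these tools are proved below.

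\section{System Model}

We use the model of~\cite{BLK} with $K$ receivers. The source packets $\bs[0],\bs[1],\dots$ are i.i.d.\ over a finite alphabet. At time $t$ the encoder sends
\begin{equation}
\bx[t]=f_t(\bs[0],\dots,\bs[t])\in\cX ,
\end{equation}
where $\cX$ is finite. The channel of receiver $j$ erases one interval of at most $B_j$ packets, in an arbitrary position, and delivers all the others. Receiver $j$ must compute $\bs[t]$ without error from its channel outputs up to time $t+T_j$, for every $t$. The rate is $R=H(\bs)/\log|\cX|$. The capacity $C$ is the supremum of the rates of codes that serve all $K$ receivers.

If some $T_j<B_j$ then $C=0$ by the single-receiver result, so we assume $1\le B_j\le T_j$. Receiver $i$ is redundant if another receiver $j$ has $B_j\ge B_i$ and $T_j\le T_i$. After deleting redundant receivers we may assume
\[
0=B_0<B_1<\dots<B_K,\qquad 0=T_0<T_1<\dots<T_K=T .
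\]
The times $T_{j-1}<t\le T_j$ form \emph{phase $j$}. We write
\begin{equation}
\beta(t)=\max\{B_j: 0\le j\le K,\ T_j\le t\},\qquad \lambda_j=T_j-B_{j-1},\qquad \sigma_j=T_j-B_j ,
\end{equation}
and $a^+=\max\{a,0\}$. Thus $\beta(t)$ is the longest burst that has to be repaired with delay $t$.

\section{Main Results}

\subsection{Two Receivers}

For $K=2$, the capacity is determined in~\cite{BLK} in the \emph{large-delay regime}, where $T_1\ge B_2$ or $T_2\ge B_1+B_2$. It is also determined there whenever $T_2\ge T_1+B_1$. What remains is region~(f), which we take with its boundary:
\begin{equation}\label{eq:regf}
B_1\le T_1\le B_2\le T_2\le T_1+B_1 .
\end{equation}
In this region \cite{BLK} finds the capacity on the faces $T_1=B_1$ and $T_2=B_2$, and proves that
\begin{equation}
C\le C_f^+=\frac{T_2-B_1}{2(T_2-B_1)+B_2-T_1}.
\end{equation}

\begin{thm}[Capacity in Region (f)]\label{thm:f}
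For two receivers satisfying~\eqref{eq:regf},
\begin{equation}\label{eq:Cf}
C=\frac{T_1}{2T_1+\dfrac{B_2-T_1}{T_2-T_1}\,B_1}.
\end{equation}
\end{thm}

The proof is completed in Section~\ref{sec:lowconv}. To the best of our recollection, \eqref{eq:Cf} is the value conjectured in the journal version~\cite{BLKj}. We therefore claim the proof and not the discovery of the expression.

\begin{remark}
A direct calculation gives
\[
\frac1C-\frac1{C_f^+}=\frac{(B_2-T_1)(T_1-B_1)(T_1+B_1-T_2)}{T_1(T_2-T_1)(T_2-B_1)} .
\]
Hence $C<C_f^+$ at every interior point of region~(f). For the receivers $(B_1,T_1)=(3,4)$ and $(B_2,T_2)=(5,6)$, we have $C=8/19$ and $C_f^+=3/7$.
\end{remark}

\subsection{Any Number of Receivers}

A \emph{path} is an integer sequence $b=(b_0,\dots,b_T)$ with
\[
0=b_0\le b_1\le\dots\le b_T,\qquad \beta(t)\le b_t\le t .
\]
Informally, $b_t$ is the length of a burst after which one unit of information can be recovered with delay $t$. The path \emph{crosses column $y$ at time $t$} if $b_{t-1}<y\le b_t$. The \emph{lag} of the cell $(t,y)$ is $t+1-y$.

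A \emph{probe} is an integer sequence $\ell=(\ell_1,\dots,\ell_T)$ with $T\ge\ell_1\ge\dots\ge\ell_T\ge1$. At time $t$ it inspects the cell of lag $\ell_t$, and it scores one point if the path crosses there. Its score is
\begin{equation}
\Phi(b,\ell)=\bigl|\{t:\ b_{t-1}<t+1-\ell_t\le b_t\}\bigr| .
\end{equation}
Define
\begin{equation}\label{eq:v}
v=\min_{\mu}\ \max_{\ell}\ \E_{b\sim\mu}\,\Phi(b,\ell),
\end{equation}
where $\mu$ ranges over the probability distributions on paths.

\begin{thm}[Multicast Streaming Capacity]\label{thm:main}
For every $K$ and all parameters,
\[
C=\frac1{1+v}.
\]
Over every finite field, including $\F_2$, this rate is attained by a systematic, linear, time-invariant code of memory at most $T$.
\end{thm}

The converse is proved in Section~\ref{sec:conv} and the code is constructed in Section~\ref{sec:code}.

There are exponentially many paths, but $v$ can be computed from a small linear program. Call an array $u_t(y)\in[0,1]$, with $0\le t\le T$ and $y\ge1$, a \emph{profile} if it is nondecreasing in $t$, nonincreasing in $y$, and satisfies
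\[
u_t(y)=1\ \text{ for } y\le\beta(t),\qquad u_t(y)=0\ \text{ for } y>t .
\]
Put $\rho_t(y)=u_t(y)-u_{t-1}(y)$ for $y\ge 1$, and $\rho_t(y)=0$ for $y\le0$.

\begin{lem}\label{lem:profile}
The profiles are exactly the arrays $u_t(y)=\Pr(b_t\ge y)$ of random paths $b$. For such a path, $\E\,\Phi(b,\ell)=\sum_{t=1}^T\rho_t(t+1-\ell_t)$.
\end{lem}
\begin{IEEEproof}
A random path clearly gives a profile. Given a profile, take $U$ uniform on $(0,1)$ and set $b_t=|\{y\ge1:u_t(y)>U\}|$. This is a path, and $\Pr(b_t\ge y)=u_t(y)$. Column $y$ is crossed at time $t$ with probability $\Pr(b_t\ge y)-\Pr(b_{t-1}\ge y)=\rho_t(y)$.
\end{IEEEproof}

It follows that $v$ is the minimum of $w_T(1)$ over profiles $u$ and real arrays $w_t(l)$, $1\le l\le T$, subject to
\begin{equation}\label{eq:LP}
w_0(l)=0,\qquad w_t(l)\ge w_{t-1}(l)+\rho_t(t+1-l),\qquad w_t(1)\ge\dots\ge w_t(T).
\end{equation}
Indeed, for fixed $u$ the least feasible $w_t(l)$ is the best expected score up to time $t$ among probes with $\ell_t\ge l$. This program has $O(T^2)$ variables and constraints.

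\subsection{Large Delay Regime}

The next two theorems solve the game when the deadlines are well separated or the capacity is high. Both are proved in Section~\ref{sec:large}.

\begin{thm}[Separated Deadlines]\label{thm:sep}
If $\lambda_1\le\dots\le\lambda_K$, then $C=1/(1+\eta)$, where
\begin{equation}
\eta=\max_{1\le j\le K}\ \frac{B_j+\sum_{i>j}(\lambda_j-\sigma_i)^+}{\lambda_j}.
\end{equation}
\end{thm}

\begin{thm}[Capacity at Least One Half]\label{thm:half}
Let $\Lambda_j=\max\{\lambda_1,\dots,\lambda_j\}$ and $r=\max_j B_j/\Lambda_j$. Then $C\le1/(1+r)$, with equality if $r\le1$. In particular, $C\ge1/2$ if and only if $B_j\le\Lambda_j$ for all $j$.
\end{thm}

For $K=2$, Theorem~\ref{thm:sep} gives the capacities of regions (a), (b) and (e) of~\cite{BLK}, and the condition $r\le1$ describes exactly the large-delay regime of that paper. Theorems~\ref{thm:f}, \ref{thm:sep} and~\ref{thm:half} together cover every two-receiver system.

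\subsection{Low Delay Regime}

Theorem~\ref{thm:f} is the case $K=2$ of the following result.

\begin{thm}[Interlaced Parameters]\label{thm:low}
Suppose that $B_1\le T_1\le B_2\le T_2\le\dots\le B_K\le T_K$. Put
\begin{equation}
\delta_j=T_j-T_{j-1},\qquad \epsilon_j=\sigma_j/\delta_j,\qquad \Delta_1=1,\qquad \Delta_{j+1}=1-\epsilon_j\Delta_j .
\end{equation}
Then
\begin{equation}\label{eq:low}
C\ge\frac1{\Delta_1+\dots+\Delta_{K+1}},
\end{equation}
with equality if $\Delta_1/\delta_1\le\dots\le\Delta_K/\delta_K$.
\end{thm}

The achievability is proved in Section~\ref{sec:lowach} and the converse in Section~\ref{sec:lowconv}.

\begin{remark}
The capacity is not the minimum of the pairwise capacities. For the receivers $(8,10)$, $(12,14)$ and $(15,16)$, Theorem~\ref{thm:low} gives $C=10/31$. The three pairs have capacities $5/12$, $3/8$ and $7/17$, all of which are larger.
\end{remark}

\section{Converse Proof of Theorem~\ref{thm:main}}\label{sec:conv}

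Fix a code with $H(\bs)>0$ that serves all the receivers. Write $\bx[a:c]$ for $\bx[a],\dots,\bx[c]$, which is empty if $a>c$, and $\bx[<i]$ for all packets before time $i$. Packets with negative index are constants. Fix $N>T$ and let
\[
\bar H=\frac1N\sum_{i=0}^{N-1}H(\bx[i]\mid\bx[<i])=\frac1N H(\bx[0:N-1]).
\]
The packets $\bx[0:N-1]$ determine $\bs[0],\dots,\bs[N-T-1]$, so
\begin{equation}\label{eq:Hbar}
N\bar H\ge(N-T)H(\bs)>0 .
\end{equation}

\subsection{The Profile of a Code}

Define
\begin{equation}\label{eq:ucode}
u_t(y)=\frac1{N\bar H}\sum_{i=0}^{N-1}I\bigl(\bx[i];\,\bx[i+y:i+t]\bigm|\bx[<i]\bigr).
\end{equation}
This array takes values in $[0,1]$, is nondecreasing in $t$ and nonincreasing in $y$, and vanishes for $y>t$.

Suppose that receiver $j$ loses $\bx[i:i+B_j-1]$. By time $i+T_j$ it has decoded $\bs[0],\dots,\bs[i]$, and these determine $\bx[i]$. Hence
\[
H\bigl(\bx[i]\bigm|\bx[<i],\,\bx[i+B_j:i+T_j]\bigr)=0 .
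\]
It follows that $u_t(y)=1$ whenever $y\le B_j$ and $t\ge T_j$. Thus $u$ is a profile. By the chain rule, for $1\le y\le t$,
\begin{equation}\label{eq:rhocode}
\rho_t(y)=\frac1{N\bar H}\sum_{i=0}^{N-1}I\bigl(\bx[i];\,\bx[i+t]\bigm|\bx[<i],\,\bx[i+y:i+t-1]\bigr).
\end{equation}

\subsection{The Redundancy of One Packet}

Fix a probe $\ell$ and a time $p\ge0$. Define the collections of packets
\[
A_0=\bx[<p],\qquad A_t=\bigl(\bx[<p-t],\ \bx[p-\ell_t+1:p-1]\bigr),\quad 1\le t\le T .
\]
Every packet of $A_t$ belongs to $A_{t-1}$. For $t=1$ this is clear, and for $t\ge2$ it holds because $\ell_t\le\ell_{t-1}$. The packet $\bx[p-t]$ also belongs to $A_{t-1}$. Therefore
\[
I(\bx[p-t];\bx[p]\mid A_t)\le H(\bx[p]\mid A_t)-H(\bx[p]\mid A_{t-1}).
\]
Summing over $t$ gives
\begin{equation}\label{eq:tele}
\sum_{t=1}^T I(\bx[p-t];\bx[p]\mid A_t)\le\log|\cX|-H(\bx[p]\mid\bx[<p]).
\end{equation}

\subsection{The Rate Bound}

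For $y=t+1-\ell_t\ge1$, the $i$th term of~\eqref{eq:rhocode} is the $t$th term of~\eqref{eq:tele} with $p=i+t$. All the terms are nonnegative. Summing~\eqref{eq:tele} over $0\le p<N+T$ therefore gives
\begin{equation}\label{eq:sum}
N\bar H\sum_{t=1}^T\rho_t(t+1-\ell_t)\le(N+T)\log|\cX|-N\bar H .
\end{equation}
By Lemma~\ref{lem:profile} and~\eqref{eq:v}, some probe makes the sum on the left at least $v$. Together with~\eqref{eq:Hbar}, this yields
\[
(1+v)(N-T)H(\bs)\le(N+T)\log|\cX| .
\]
Letting $N\to\infty$ proves $R\le1/(1+v)$.

\section{Code Construction (Theorem~\ref{thm:main})}\label{sec:code}

\subsection{Example}

We begin with a binary code of rate $8/19$ for the receivers $(3,4)$ and $(5,6)$. The source packet consists of the bits $a_i[t]$ and $c_i[t]$ for $1\le i\le4$. Let
\[
p_0[t]=0,\qquad p_i[t]=\sum_{j=1}^{i}a_j[t-3+i-j].
\]
The channel packet consists of $a_2[t],a_3[t],a_4[t]$ and, for $1\le i\le4$, the four bits
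\[
p_i[t],\qquad c_i[t]+a_i[t-1],\qquad c_i[t-4]+a_i[t-5],\qquad c_i[t-5].
\]
Suppose that the source packets before time $t$ are known. If $\bx[t]$ arrives, it determines $\bs[t]$. Otherwise the receivers proceed as follows.
\begin{itemize}
\item Receiver 1 obtains $\bx[t+3]$ and $\bx[t+4]$. It computes $a_i[t]=p_i[t+3]+p_{i-1}[t+4]$, and it finds $c_i[t]$ from the bit $c_i[t]+a_i[t-1]$ of $\bx[t+4]$.
\item Receiver 2 obtains $\bx[t+5]$ and $\bx[t+6]$. These contain $c_i[t]$, $c_i[t+1]$ and $c_i[t+1]+a_i[t]$, which determine $\bs[t]$.
\end{itemize}
Up to relabeling, this code is the output of the procedure below for one copy of the path $(0,1,2,3,3,3,5)$, three copies of $(0,0,0,0,3,3,5)$, and four copies of $(0,0,0,0,4,5,5)$.

\subsection{General Construction}

\begin{prop}\label{prop:code}
Let $b^1,\dots,b^k$ be paths, not necessarily distinct, and let $m$ be an integer such that
\begin{equation}\label{eq:km}
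\sum_{i=1}^k\Phi(b^i,\ell)\le m\qquad\text{for every probe }\ell .
\end{equation}
Over any finite field $\F$ there is a systematic, linear, time-invariant code of memory at most $T$, with $k$ source symbols and $n=k+m$ channel symbols per packet, that serves all the receivers.
\end{prop}

This implies the achievability in Theorem~\ref{thm:main}. Indeed, \eqref{eq:v} is a finite linear program with integer data, so $v$ is rational and some optimal $\mu$ is rational. Choose $k$ so that $m=kv$ and all the numbers $k\mu(b)$ are integers, and list each path $b$ exactly $k\mu(b)$ times. With a uniform source the rate is $k/n=1/(1+v)$.

To prove the proposition we maintain $n$ nonzero vectors in $\F[z]^n$: the \emph{generators} $g_1,\dots,g_k$ and $m$ \emph{spares}. The degree of a vector is the largest degree of its entries. Its \emph{leading vector} is the coefficient of that power of $z$.

At the end of ``round 0'', the generators are the first $k$ unit vectors and the spares are the other $m$. For $t=1,\dots,T$, round $t$ has two steps.
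\begin{enumerate}
\item Multiply every spare by $z$.
\item Process the indices $i$ in nonincreasing order of $b^i_t$. If $\deg g_i\ge b^i_t$, do nothing. Otherwise choose a spare $h$ of least degree subject to $\deg h\ge b_t^i$, and perform the \emph{exchange}
\[
(g_i,\,h)\ \leftarrow\ (g_i+h,\ g_i).
\]
\end{enumerate}
The output is the $n\times k$ matrix $G(z)$ whose columns are the final generators.

In an exchange $\deg h>\deg g_i$, so the two vectors swap their degrees and their leading vectors. Consequently, the leading vectors are always the $n$ unit vectors in some order, and all degrees in round $t$ are at most $t$.

\begin{lem}\label{lem:runs}
The required spare always exists, and $\deg g_i\ge b^i_t$ for all $i$ at the end of round $t$.
\end{lem}
\begin{IEEEproof}
Let $c_t(y)$ be the number of paths in the list that cross column $y$ at time $t$. For $1\le l\le T$, let $W_t(l)$ be the maximum of $\sum_{s=1}^{t}c_s(s+1-\ell_s)$ over probes with $\ell_t\ge l$, and let $W_0(l)=0$. Then $W_t$ is nonincreasing in $l$, and by~\eqref{eq:km},
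\begin{equation}\label{eq:W}
W_{t-1}(l)+c_t(t+1-l)\le W_t(l)\le m .
\end{equation}
We prove the lemma by induction on $t$, together with the following statement:
\begin{quote}
$(*)$ At the end of round $t$, at most $W_t(l)$ spares have degree at most $t-l$, for every $1\le l\le T$.
\end{quote}
For $t=0$ there is nothing to prove.

Consider Step~2 of round $t$. For $1\le y\le t$, let $D(y)$ be the current number of spares of degree less than $y$. Let $c(y)$ be the number of unprocessed paths that cross column $y$ at time $t$. Put $\omega(y)=W_t(t+1-y)$, which is nondecreasing in $y$. We claim that throughout Step~2,
\begin{equation}\label{eq:inv}
D(y)+c(y)\le\omega(y),\qquad 1\le y\le t .
\end{equation}
At the start of Step~2, statement $(*)$ for round $t-1$ gives $D(y)\le W_{t-1}(t+1-y)$, so~\eqref{eq:inv} follows from~\eqref{eq:W}. Processing an index without an exchange leaves $D$ unchanged and cannot increase $c$.

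Now suppose that index $i$ needs an exchange. Write $d=\deg g_i$ and $y_0=b^i_t$. By induction $b^i_{t-1}\le d<y_0$, so path $i$ crosses every column in $(d,y_0]$ at time $t$. In particular $c(y_0)\ge1$, and~\eqref{eq:inv} gives $D(y_0)\le m-1$. Hence a spare of degree at least $y_0$ exists. Let $d'\le t$ be the least such degree. The exchange increases $D(y)$ by one for $d<y\le d'$ and leaves the other values unchanged. There are two cases.
\begin{itemize}
\item If $d<y\le y_0$, then $c(y)$ decreases by one, and~\eqref{eq:inv} is preserved.
\item If $y_0<y\le d'$, then $c(y)=0$ because of the processing order. No spare has degree in $[y_0,d')$, so after the exchange $D(y)=D(y_0)\le\omega(y_0)\le\omega(y)$.
\end{itemize}
This proves~\eqref{eq:inv}. At the end of the round it gives $(*)$ for $l\le t$, and $(*)$ is trivial for $l>t$.
\end{IEEEproof}

\begin{lem}\label{lem:span}
The top $k\times k$ block of $G(0)$ is invertible. Moreover, let $a(z)\in\F[z]^k$ satisfy $a(0)\ne0$, and let $1\le t\le T$. Then $G(z)a(z)$ has a nonzero coefficient at some power $z^s$ with $\beta(t)\le s\le t$.
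\end{lem}
\begin{IEEEproof}
After Step~1 of a round, all spares have constant term zero. In Step~2 each generator changes at most once. The spare added to it either has constant term zero, or is the value at the start of the round of a generator processed earlier. Each round therefore changes $g_1(0),\dots,g_k(0)$ by a unitriangular transformation, and these vectors remain a basis of the span of the first $k$ unit vectors. This proves the first assertion.

Let $M_{-1}=\F[z]^n$. For $t\ge0$, let $M_t$ be the $\F[z]$-module spanned, at the end of round $t$, by the generators and by $z$ times the spares. Exchanges are invertible, so the generators and spares at the end of round $t$ span $M_{t-1}$. Hence
\[
zM_{t-1}\subseteq M_t\subseteq M_{t-1}.
\]
It follows that $M_t$ contains $z^{t+1}\F[z]^n$. It also contains the columns of $G$, which lie in $M_T$.

Let $e(z)$ be $G(z)a(z)$ with all terms of degree greater than $t$ deleted. Then $e\in M_t$ and $e(0)\ne0$. In terms of the vectors at the end of round $t$, write
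\[
e=\sum_{i=1}^k\alpha_i\,g_i+\sum_{h\text{ spare}}\gamma_h\,zh,\qquad \alpha_i,\gamma_h\in\F[z].
\]
Since $e(0)\neq0$, some $\alpha_i$ is nonzero. The leading vectors are distinct unit vectors, so the summands of highest degree cannot cancel. By Lemma~\ref{lem:runs},
\[
t\ge\deg e\ge\deg g_i\ge b^i_t\ge\beta(t).
\]
The coefficient of $z^{\deg e}$ is the required one.
\end{IEEEproof}

\subsection{Encoding and Decoding}

Let $G_1(z)$ be the top $k\times k$ block of $G(z)$. It is invertible as a power series. Replace $G$ by $GG_1^{-1}$ truncated modulo $z^{T+1}$. Lemma~\ref{lem:span} remains true, because it concerns only coefficients up to $z^T$, and because $G_1^{-1}a$ has a nonzero constant term whenever $a$ does. The new matrix has degree at most $T$ and its top block is the identity. Encode by
\[
\sum_{t\ge0}\bx[t]z^t=G(z)\sum_{t\ge0}\bs[t]z^t .
\]

Suppose that two source streams give receiver $j$ the same outputs up to time $t_0+T_j$, and that they first differ at a time $t_1\le t_0$. The codeword of their difference vanishes at every unerased time up to $t_0+T_j$. It is nonzero at time $t_1$, so time $t_1$ is erased. The burst therefore ends before $t_1+B_j$, and the codeword vanishes on $[t_1+B_j,\,t_1+T_j]$. This contradicts Lemma~\ref{lem:span} with $t=T_j$. Hence the outputs determine $\bs[t_0]$, which proves Proposition~\ref{prop:code} and Theorem~\ref{thm:main}.

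The same argument applies to any number of bursts of length at most $B_j$ that are separated by at least $T_j$ received packets.

\begin{remark}
Condition~\eqref{eq:km} is also necessary for a systematic, linear, time-invariant code with the given $k$ and $m$. To see this, apply Section~\ref{sec:conv} with a uniform source and logarithms to base $|\F|$. Then $\bar H=k$, and each mutual information in~\eqref{eq:ucode} is an integer that does not depend on $i$. The random path of Lemma~\ref{lem:profile} is thus uniform on a list of $k$ paths, and~\eqref{eq:sum} gives~\eqref{eq:km} as $N\to\infty$. In particular, for fixed $k$ and $n$, the existence of such a code does not depend on the field.
\end{remark}

\section{Proof of Theorems~\ref{thm:sep} and~\ref{thm:half}}\label{sec:large}

It remains to evaluate $v$. A random path gives an upper bound on $v$. If a random probe has expected score at least $c$ against every path, then $v\ge c$.

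\subsection{A Counting Bound}

Every path crosses each column $1\le y\le B_K$ exactly once. If $B_{j-1}<y\le B_j$, the crossing time lies in $[y,T_j]$, so its lag lies between $1$ and
\[
\bar\ell(y)=T_j+1-y .
\]
As $y$ runs through this block of columns, $\bar\ell(y)$ runs through the integers in $(\sigma_j,\lambda_j]$. For integer $L\ge 0$, the number of columns $y\le B_K$ with $\bar\ell(y)\le L$ is therefore
\begin{equation}\label{eq:Q}
Q(L)=\sum_{j=1}^K\bigl(\min\{L,\lambda_j\}-\sigma_j\bigr)^+ .
\end{equation}
Take a constant probe whose value is uniform on $\{1,\dots,L\}$. It scores on each of these columns with probability $1/L$. Thus
\begin{equation}\label{eq:hall}
v\ge Q(L)/L,\qquad 1\le L\le T .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sep}}

When the $\lambda_j$ are nondecreasing, $\eta=\max_jQ(\lambda_j)/\lambda_j$, so $v\ge\eta$ by~\eqref{eq:hall}. As a function of real $L\geq 0$, the right side of~\eqref{eq:Q} vanishes at $0$, is convex between consecutive points of $0,\lambda_1,\dots,\lambda_K$, and is constant afterwards. Hence
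\begin{equation}\label{eq:Qeta}
Q(L)\le\eta L\qquad\text{for all }L\ge0 .
\end{equation}

We build a profile greedily, backwards in time, giving each lag a budget of $\eta$. Let $u_T(y)=1$ for $y\le B_K$, let $u_T(y)=0$ for $y>B_K$, and let $w_T(l)=\eta$ for all $l\ge1$. For $t$ in phase $j$, call the cells $(t,y)$ with $B_{j-1}<y\le t$ \emph{permitted}. For $t=T,\dots,1$, and for each permitted cell with lag $l=t+1-y$, set
\[
\rho_t(y)=\min\{u_t(y),w_t(l)\},\qquad u_{t-1}(y)=u_t(y)-\rho_t(y),\qquad w_{t-1}(l)=w_t(l)-\rho_t(y).
\]
All other entries of $u$ and $w$ are carried over unchanged, and $\rho_t(y)=0$ on the other cells. A column $y\le B_K$ is thus treated at the lags $\bar\ell(y),\dots,1$, in that order.

\emph{Step 1: Every column is exhausted.} Suppose that $u_0(y_0)>0$. Then $w_0$ vanishes on $1,\dots,\bar\ell(y_0)$. Let $L\ge\bar\ell(y_0)$ be maximal such that $w_0$ vanishes on $1,\dots,L$. It is finite, since lags above $T$ are never used.

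Because $w_0(L+1)>0$, every column with $\bar\ell(y)>L$ was exhausted at lag $L+1$ or earlier in the procedure. The total budget $\eta L$ of the lags $1,\dots,L$ was therefore consumed by the $Q(L)$ columns with $\bar\ell(y)\le L$. Each of them started with mass one, and column $y_0$ has mass left. So $\eta L<Q(L)$, contradicting~\eqref{eq:Qeta}.

It follows that $u_t(y)=0$ for $y>t$. Also $u_t(y)=1$ for $y\le\beta(t)$, because such a column has no permitted cell after time $t$.

\emph{Step 2: For $t$ in phase $j$, $u_t$ is nonincreasing, and $w_t$ is nonincreasing on $[1,\lambda_j]$.} This holds for $t=T$. Assume it for $t$, and put $l^*=t-B_{j-1}\le\lambda_j$. On the permitted cells,
\[
u_{t-1}(y)=\bigl(u_t(y)-w_t(t+1-y)\bigr)^+,\qquad w_{t-1}(l)=\bigl(w_t(l)-u_t(t+1-l)\bigr)^+ .
\]
The first expression is nonincreasing on $B_{j-1}<y\le t$. Since $u_{t-1}$ equals one to the left of this range and zero to the right, it is nonincreasing everywhere.

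The second expression is nonincreasing on $[1,l^*]$. If $t=T_j$ then $l^*=\lambda_j$. If $t<T_j$, the cell $(t+1,B_{j-1}+1)$ of lag $l^*+1$ has already been treated, so $w_t(l^*+1)=0$ or $u_t(B_{j-1}+1)=0$. In the first case $w_{t-1}$ vanishes on $(l^*,\lambda_j]$. In the second case $\rho_t\equiv0$ and $w_{t-1}=w_t$.

In all cases $w_{t-1}$ is nonincreasing on $[1,\lambda_j]$. This interval contains $[1,\lambda_{j-1}]$ when $j\ge2$, which completes the induction. In particular, $u$ is a profile.

\emph{Step 3: Every probe has expected score at most $\eta$.} Let $t_1<\dots<t_p$ be the times at which the probe inspects a cell with $\rho>0$, and let $l_1\ge\dots\ge l_p$ be the lags of these cells. If $t_a$ lies in phase $j$, then $l_a\le\lambda_j$. By Step~2, and since $w_t(l)$ is nondecreasing in $t$,
\[
w_{t_a}(l_a)\le w_{t_a}(l_{a+1})\le w_{t_{a+1}-1}(l_{a+1}).
\]
The expected score $\sum_a\bigl[w_{t_a}(l_a)-w_{t_a-1}(l_a)\bigr]$ is therefore at most $w_{t_p}(l_p)\le\eta$. Hence $v=\eta$.

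\subsection{Proof of Theorem~\ref{thm:half}}

Every column $y\le B_j$ has $\bar\ell(y)\le\Lambda_j$. Hence $Q(\Lambda_j)\ge B_j$, and~\eqref{eq:hall} gives $v\ge r$.

Assume now that $r\le1$. Let $1=j_1<\dots<j_p$ consist of $1$ and the indices $j\ge 2$ with $\lambda_j>\Lambda_{j-1}$, and let $j_{p+1}=K+1$. Replace the receivers $j_a,\dots,j_{a+1}-1$ by the single more demanding receiver
\[
(B'_a,T'_a)=(B_{j_{a+1}-1},\,T_{j_a}).
\]
In the new system $\lambda'_a=\lambda_{j_a}=\Lambda_{j_{a+1}-1}$. So the $\lambda'_a$ increase, and $B'_a\le r\lambda'_a\le T'_a$. By Theorem~\ref{thm:sep}, it suffices to show that $Q'(L)\le rL$ for all $L$.

Put $c_a=B'_a-B'_{a-1}$ and $\theta_a=B'_a/r\le\lambda'_a$, with $\theta_0=0$. The $a$th term of $Q'(L)$ is the length of $(\lambda'_a-c_a,\lambda'_a]\cap(0,L]$. Since $c_a=r(\theta_a-\theta_{a-1})$ and $r\le1$, the interval $(\theta_a-c_a,\theta_a]$ is the final fraction $r$ of $(\theta_{a-1},\theta_a]$. Moving $(\lambda'_a-c_a,\lambda'_a]$ left to this position cannot shorten its intersection with $(0,L]$. The $a$th term is therefore at most $r$ times the length of $(\theta_{a-1},\theta_a]\cap(0,L]$. Summing over $a$ gives $Q'(L)\le rL$.

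\section{Achievability in the Low Delay Regime (Theorem~\ref{thm:low})}\label{sec:lowach}

The interlacing gives $0\le\epsilon_j\le1$. Define $q_K=1$ and $q_{j-1}=1-\epsilon_jq_j$, so that all $q_j\in[0,1]$. Expanding the recursions for $q$ and $\Delta$ shows that
\begin{equation}\label{eq:qD}
\sum_{i=0}^Kq_i=\sum_{0\le i\le j\le K}(-1)^{j-i}\epsilon_{i+1}\cdots\epsilon_j=\sum_{j=1}^{K+1}\Delta_j ,
\end{equation}
where empty products equal one.

We construct a random path that is in one of two states at each time $T_j$. It is \emph{low} with probability $q_j$, and then $b_{T_j}=B_j$. Otherwise it is \emph{high}, and then $b_{T_j}=T_j$. At time $0$ it is declared low with probability $q_0$. In phase $j$ it moves as follows.
\begin{itemize}
\item It starts high with probability $1-q_{j-1}=\epsilon_jq_j$, which is zero if $\sigma_j=0$. In this case it picks $l$ uniformly from $\{1,\dots,\sigma_j\}$ and crosses each column $y\in(T_{j-1},B_j]$ at time $y+l-1<T_j$. It ends low.
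\item It starts low with probability $q_{j-1}=(1-\epsilon_j)q_j+(1-q_j)$. In this case it does not move until time $T_j$. It then jumps to $B_j$ and ends low, with unconditional probability $(1-\epsilon_j)q_j$, or jumps to $T_j$ and ends high, with unconditional probability $1-q_j$.
\end{itemize}
The probability of ending low is $q_j$, as required.

We claim that every probe has expected score at most $q_{j-1}$ in phase $j$.

If $\ell_{T_j}>\sigma_j$, then all lags of the probe in this phase exceed $\sigma_j$. It can score only on the jump at time $T_j$, which occurs with probability $q_{j-1}$.

If $\ell_{T_j}\le\sigma_j$, then at time $T_j$ the probe inspects a column beyond $B_j$, so it scores with probability at most $1-q_j$. Earlier in the phase only the columns in $(T_{j-1},B_j]$ are crossed, and each cell is crossed with probability at most $q_j/\delta_j$. The probe inspects each column at most once, because $t+1-\ell_t$ is strictly increasing. Its expected score in the phase is thus at most
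\[
1-q_j+(B_j-T_{j-1})\,q_j/\delta_j=1-\epsilon_jq_j=q_{j-1}.
\]

This proves the claim, and hence $1+v\le q_0+\dots+q_{K-1}+q_K$. Now~\eqref{eq:qD} and Theorem~\ref{thm:main} give~\eqref{eq:low}.

\section{The Converse in the Low Delay Regime (Theorems~\ref{thm:low} and~\ref{thm:f})}\label{sec:lowconv}

Assign the price $\pi(y)=\Delta_j/\delta_j$ to each column $y\in(T_{j-1},T_j]$. By hypothesis $\pi$ is nondecreasing. For each $j$, let $L_j$ be a random variable with
\[
\Pr(L_j=l)=\pi(T_j+1-l),\qquad 1\le l\le\lambda_j .
\]
These probabilities sum to $\sum_{B_{j-1}<y\le T_j}\pi(y)$. This equals $\Delta_1=1$ for $j=1$, and $\Delta_j+\epsilon_{j-1}\Delta_{j-1}=1$ for $j\ge2$.

For $l\le\min\{\lambda_j,\lambda_{j+1}\}$ we have $\Pr(L_{j+1}=l)\ge\Pr(L_j=l)$. At the end of this range one of the two distribution functions equals one, and hence that of $L_{j+1}$ does. Therefore $\Pr(L_{j+1}\le l)\ge\Pr(L_j\le l)$ for all $l$. Generating all the $L_j$ as quantiles of one uniform random variable makes $L_1\ge\dots\ge L_K$. Setting $\ell_t=L_j$ throughout phase $j$ then defines a random probe.

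Fix a path and a column $y\le B_K$. Suppose that the path crosses this column at a time $t$ in phase $j$. Then $y>b_{t-1}\ge B_{j-1}$, so the lag $t+1-y$ lies in $[1,\lambda_j]$. The probe scores on this crossing with probability
\[
\Pr(L_j=t+1-y)=\pi(y+T_j-t)\ge\pi(y).
\]
Summing over the columns gives
\[
v\ge\sum_{y=1}^{B_K}\pi(y)=\sum_{j=1}^K\Delta_j-\epsilon_K\Delta_K=\sum_{j=1}^{K+1}\Delta_j-1 .
\]
This completes the proof of Theorem~\ref{thm:low}.

Finally, take $K=2$. Then $\Delta_2=B_1/T_1$, so the condition $\Delta_1/\delta_1\le\Delta_2/\delta_2$ reads $T_2-T_1\le B_1$. Together with the interlacing, this is exactly~\eqref{eq:regf}. Moreover,
\[
\Delta_1+\Delta_2+\Delta_3=2+(1-\epsilon_1)(1-\epsilon_2)=2+\frac{B_1}{T_1}\cdot\frac{B_2-T_1}{T_2-T_1},
\]
which proves Theorem~\ref{thm:f}.

\section{Conclusion}

The capacity of multicast streaming over burst erasure channels is determined by a small linear program, for any number of receivers. Nonlinear codes, time-varying codes and large fields offer no advantage in rate over binary systematic convolutional codes. For two receivers the capacity is now known in closed form for all parameters.

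For three or more receivers outside the families of Theorems~\ref{thm:sep}--\ref{thm:low}, the program~\eqref{eq:LP} gives the exact capacity, but we have not found a closed form. It would also be useful to know how small the packets of a capacity-achieving code can be.

\end{document}
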